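# Every embedding between Thompson's groups is quasi-isometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burillo, Cleary, Stein and Taback proved that the number of carets estimates word length in Thompson's group $T$, and deduced that the standard copy of $F$ is undistorted in $T$. We show that the caret estimate holds in every faithful representation of $F$ or $T$ in Thompson's group $V$. We also show that every copy of $F$, $T$ or $V$ in $V$ is undistorted. The corresponding statements hold for all Higman–Thompson groups. They follow from a general inequality: under two local hypotheses on $G\le V$, no embedding $G\to V$ reduces caret numbers or word lengths by more than a constant factor.

## 1. Introduction

For $g\in V$, let $N(g)$ be the number of carets in either tree of the reduced diagram of $g$. Write $|g|_G$ for word length in a finitely generated group $G$. We write $\alpha\preceq\beta$ if $\alpha\le C\beta+C$ for a constant $C$ independent of the group element, and $\alpha\asymp\beta$ if also $\beta\preceq\alpha$. A finitely generated subgroup $G\le H$ is *undistorted* if $|g|_G\asymp|g|_H$ on $G$.

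### Previous results

The estimate $|g|_F\asymp N(g)$ and its analogue for the groups $F_{n,1}$ are due to Burillo, Cleary and Stein [BCS]. The main metric theorem of Burillo, Cleary, Stein and Taback [BCST] is
$$|g|_T\asymp N(g)\qquad(g\in T),\tag{1.1}$$
which implies that the standard copy of $F$ is undistorted in $T$. Sheng [Sh] extended (1.1) to $T_{n,1}$ and gave a quasi-isometric embedding $T_{n,1}\to T$. Other particular embeddings are treated by Genevois [Ge].

In $V$ the caret number does not estimate word length. Birget [Bi] proved the sharp bounds $N(g)\preceq|g|_V\preceq N(g)\log(1+N(g))$, and the upper bound was refined in [BF, BBIP].

The strongest previous result we know on the distortion of *arbitrary* embeddings is Golan's 2026 theorem [Go] that every copy of $F$ in $F$ is undistorted. It answered a question of Guba, Sapir and Brin. Its proof uses the order on the interval and the theory of closed subgroups of $F$.

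### New results

**Theorem A.** *Let $G$ be $F$, $T$ or $V$, or any Higman–Thompson group $F_{n,r}$, $T_{n,r}$ or $V_{n,r}$. For every injective homomorphism $\rho:G\to V$,*
$$|\rho(g)|_V\asymp|g|_G .$$
*If $G$ is $F_{n,r}$ or $T_{n,r}$, then also $N(\rho(g))\asymp|g|_G$.*

Estimate (1.1) is the case where $\rho$ is the inclusion of $T$. Golan's theorem is the case $G=F$, $\rho(F)\le F$. To our knowledge, undistortion of arbitrary embeddings is new in each of the five remaining cases
$$F\to T,\qquad F\to V,\qquad T\to T,\qquad T\to V,\qquad V\to V.$$

Theorem A comes from a more general statement. Let $V$ act on the Cantor set $\mathfrak C=\{0,1\}^{\mathbb N}$. For $G\le V$ and $U\subseteq\mathfrak C$, let $G_U$ be the subgroup of $G$ fixing every point outside $U$. Consider two conditions.

* **(E)** For every $p\in\mathfrak C$, some element of $G$ acts near $p$ by replacing a prefix of $p$ with a shorter word.
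* **(L)** For every $p\in\mathfrak C$ and every open $U\ni p$, there is $f\in G_U$ such that no positive power of $f$ is the identity near $p$.

Both conditions pass to overgroups, and both hold for $F$ (Section 6).

**Theorem B.** *Let $G\le V$ satisfy (E) and (L); it need not be finitely generated. For every injective homomorphism $\rho:G\to V$,*

1. $N(g)\preceq N(\rho(g))$ *on $G$;*
2. $|g|_V\preceq|\rho(g)|_V$ *on $G$.*

**Corollary C.** *Let $H$ be a finitely generated group that embeds in $V$. Every subgroup of $H$ that is abstractly commensurable with a finite direct product of Higman–Thompson groups is undistorted in $H$. In particular, every injective homomorphism between two Higman–Thompson groups is a quasi-isometric embedding.*

Some restriction on $H$ is necessary, since $F$, $T$ and $V$ have distorted copies in the Brin–Thompson group $2V$ [BC].

### Method

Section 3 shows that the action given by $\rho$, restricted to a closed invariant set, factors onto the original action. Section 4 shows that any such factor map forces inequality (1). Section 5 proves (2), which needs a separate argument because of Birget's logarithmic gap. Section 6 deduces Theorem A and Corollary C.

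Golan's proof also combines a semiconjugacy with a caret count. Recovering points from the subgroups $G_U$ is an idea of Rubin. Related equivariant maps were constructed by Matte Bon [MB] for topological full groups, including $V$, and by Hyde, Skipper and Zaremsky [HSZ] for copies in $V$ of certain groups acting on the line, including $F$. The latter authors ask for a corresponding statement about $T$, and Proposition 3.1 supplies one. Our use of periodic points of commuting elements follows Bleak and Salazar-Díaz [BS].

The proofs rely on three outside results: Fact 2.1 below, and the two results quoted in Section 6.

## 2. Preliminaries

A *word* is a finite binary word, possibly empty. Its length is $|w|$, and $[w]=w\mathfrak C$ is its cylinder. Groups act on the left.

A homeomorphism $g$ of $\mathfrak C$ is *rigid on $w$* if there is a word $w'$ with $g(wx)=w'x$ for all $x\in\mathfrak C$. We then write $g\cdot w=w'$. In this case $g$ is rigid on every extension of $w$, and $g^{-1}$ is rigid on $w'$. We will use the following observation.

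**(R)** If $g$ and $h$ are rigid on $w$ and agree on a nonempty open subset of $[w]$, then they agree on $[w]$.

The group $V$ consists of the homeomorphisms that are rigid on all but finitely many words. The exceptional words are the internal vertices of the source tree of the reduced diagram. Thus
$$N(g)=\#\{w: g\text{ is not rigid on }w\}.$$
It follows that $N(gh)\le N(g)+N(h)$, and hence $N(g)\preceq|g|_V$. Only finitely many elements have a given value of $N$. The subgroups $F$ and $T$ consist of the elements preserving the lexicographic order and the associated cyclic order, respectively.

Suppose $v\in V$ fixes $p$. For long prefixes $w$ of $p$, the integer $\chi_p(v)=|v\cdot w|-|w|$ does not depend on $w$. This defines a homomorphism $\chi_p$ from the stabilizer of $p$ to $\mathbb Z$. Its kernel consists of the elements that are the identity near $p$.

For $v\in V$, put
$$W(v)=\{x:\text{no positive power of }v\text{ is the identity near }x\},$$
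and let $P(v)$ be the set of $v$-periodic points in $W(v)$. Both sets are unchanged when $v$ is replaced by a nonzero power. Both are invariant under every element commuting with $v$. We use the standard description of the dynamics of $v$.

**Fact 2.1** (Brin [Bri, §10]; see also [BS]). *The set $W(v)$ is clopen, and some positive power of $v$ is the identity outside it. The set $P(v)$ is finite, and it meets the closure of every $v$-orbit in $W(v)$.*

In particular, $P(v)\neq\emptyset$ if $v$ has infinite order.

## 3. A factor map

**Proposition 3.1.** *Let $G\le V$ satisfy (L), and let $\rho:G\to V$ be an injective homomorphism. There are a closed $\rho(G)$-invariant set $Y\subseteq\mathfrak C$ and a continuous surjection $\pi:Y\to\mathfrak C$ such that*
$$\pi(\rho(g)y)=g\,\pi(y)\qquad(g\in G,\ y\in Y).$$

For open $U\subseteq\mathfrak C$, define
$$J(U)=\Big\{y\in\bigcup_{h\in G_U}P(\rho(h)):\ \text{the orbit }\rho(G_U)y\text{ is infinite}\Big\}.$$
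The set $J(U)$ increases with $U$, and $\rho(g)J(U)=J(gU)$ for $g\in G$.

**Lemma 3.2.** *Let $U,U'$ be disjoint open sets. Then $\overline{J(U)}\cap W(\rho(f))=\emptyset$ for every $f\in G_{U'}$. In particular, $J(U)\cap J(U')=\emptyset$.*

*Proof.* The element $f$ commutes with $G_U$. Let $y\in J(U)$, say $y\in P(\rho(h))$ with $h\in G_U$. Since $\rho(f)$ permutes the finite set $P(\rho(h))$, the point $y$ is $\rho(f)$-periodic.

If $y\in W(\rho(f))$, then $y$ lies in the finite $\rho(G_U)$-invariant set $P(\rho(f))$, contrary to the definition of $J(U)$. So $J(U)$ misses the open set $W(\rho(f))$, and so does its closure. The last assertion follows because the sets $W(\rho(f))$, $f\in G_{U'}$, cover $J(U')$. ∎

**Lemma 3.3.** *If $U$ is open and nonempty, then $J(U)\ne\emptyset$.*

*Proof.* By (L), some $f\in G_U$ has infinite order. Consider a point of $P(f)$. After replacing $f$ by a suitable nonzero power, we have $f\cdot\alpha=\alpha\beta$ for a prefix $\alpha$ of this point and a nonempty word $\beta$. The nonempty open set $O=[\alpha]\setminus[\alpha\beta]$ satisfies $f^kO\cap O=\emptyset$ for all $k\ge1$. In particular $O\subseteq U$.

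By (L), choose $h\in G_O$ of infinite order. After replacing $h$ by a power, we may assume that $\rho(h)$ fixes $P=P(\rho(h))$ pointwise and is the identity outside $W(\rho(h))$.

Suppose $J(U)=\emptyset$. Then every point of $P$ has finite $\rho(G_U)$-orbit, so some $\rho(f^k)$ with $k\geq1$ fixes $P$ pointwise. Put
$$h'=f^khf^{-k},\qquad c=h'h^{-1}.$$
The elements $h$ and $h'$ have disjoint supports. Hence $c\ne1$, and $c$ commutes with both. Also $P(\rho(h'))=P$.

The element $\rho(c)$ is a commutator of two elements fixing $P$ pointwise. So $\chi_y(\rho(c))=0$ for all $y\in P$, and $\rho(c)$ is the identity on a neighborhood of $P$. Every $\rho(h)$-orbit in $W(\rho(h))$ enters this neighborhood. Since $c$ commutes with $h$, it follows that $\rho(c)$ is the identity on $W(\rho(h))$. In the same way it is the identity on $W(\rho(h'))$. Outside these two sets, both $\rho(h)$ and $\rho(h')$ are the identity. Thus $\rho(c)=1$, contradicting injectivity. ∎

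*Proof of Proposition 3.1.* Call a point of $\mathfrak C$ *irrational* if it is not an eventually periodic sequence. Let
$$Z_0=\{(p,y): p\text{ is irrational, and }y\in\overline{J(U)}\text{ for every open }U\ni p\}.$$
Let $Z$ be the closure of $Z_0$ in $\mathfrak C\times\mathfrak C$. It is invariant under $(p,y)\mapsto(gp,\rho(g)y)$. If $(p,y)\in Z$, then we still have $y\in\overline{J(U)}$ for every open $U\ni p$.

By Lemma 3.3 and compactness, every irrational point is the first coordinate of a point of $Z_0$. Hence the first projection $Z\to\mathfrak C$ is onto.

*Claim. If $(p,y)\in Z$ and $\rho(g)$ is the identity on an open set $\Omega\ni y$, then $g$ is the identity near $p$.*

Choose a prefix $w$ of $p$ on which $g$ is rigid, and choose $(p',y')\in Z_0\cap([w]\times\Omega)$. Suppose $gp'\ne p'$. Take an open $U\ni p'$ with $gU\cap U=\emptyset$. There is a point $y''\in J(U)\cap\Omega$, and $y''=\rho(g)y''\in J(gU)$. This contradicts Lemma 3.2. Hence $gp'=p'$. Since $p'$ is irrational, $g\cdot w=w$, which proves the claim.

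Now suppose $(p,y),(q,y)\in Z$ with $p\ne q$. Choose disjoint open sets $U'\ni p$ and $U\ni q$. By (L), there is $f\in G_{U'}$ with $p\in W(f)$. Since $y\in\overline{J(U)}$, Lemma 3.2 gives $y\notin W(\rho(f))$. So some $\rho(f^m)$ with $m\ge1$ is the identity near $y$. By the claim, $f^m$ is the identity near $p$, a contradiction.

The second projection is therefore injective on the compact set $Z$, so it is a homeomorphism onto a closed set $Y$. Define $\pi(y)=p$ for $(p,y)\in Z$. ∎

## 4. The caret inequality

In Sections 4 and 5, $G$ and $\rho$ are as in Theorem B, and $\pi:Y\to\mathfrak C$ is given by Proposition 3.1.

### Setup

By (E) and compactness, there are $d\ge1$ and a finite symmetric set $S\subseteq G$ with the following property. For every word $w$ with $|w|\ge d$, some $s\in S$ is rigid on $w$ and satisfies $|s\cdot w|<|w|$.

By shortening repeatedly and then reversing the steps, we fix for every word $w$ a sequence
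$$\bar w=w_0,\ w_1,\ \dots,\ w_m=w\qquad(m\ge0)$$
of words of increasing length, with $|\bar w|<d$ and $w_i=s_i\cdot w_{i-1}$ for some $s_i\in S$. Put $e_w=s_m\cdots s_1$, so that $e_w\cdot\bar w=w$.

For a word $a$, define the compact set
$$K(a)=\pi(Y\cap[a]).$$
If $\rho(g)$ is rigid on $a$, then $K(\rho(g)\cdot a)=gK(a)$. Call $a$ *live* if $K(a)$ has at least two points. In that case let $\sigma(a)$ be the longest common prefix of the points of $K(a)$. If $a$ is live, $\rho(g)$ is rigid on $a$, and $g$ is rigid on $\sigma(a)$, then
$$\rho(g)\cdot a\ \text{ is live, and }\ \sigma(\rho(g)\cdot a)=g\cdot\sigma(a).\tag{4.1}$$

There are only finitely many words on which some $\rho(s)$, $s\in S$, is not rigid. So we can choose $D\ge d$ such that
$$a\text{ live and }|\sigma(a)|\ge D\quad\Longrightarrow\quad\rho(s)\text{ is rigid on }a\text{ for all }s\in S.\tag{4.2}$$
By uniform continuity of $\pi$, there is $R$ such that $|\sigma(a)|\ge D$ for every live word $a$ of length at least $R$. Define three finite sets:

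* $\mathcal A$ is the set of live words of length $R$;
* $\mathcal B$ is the set of live words $b$ with $|\sigma(b)|<D$;
* $Q$ is the union of the sets $K(a)$ over the words $a$ of length $R$ that are not live.

The union of the sets $K(a)$, $a\in\mathcal A$, is closed and contains $\mathfrak C\setminus Q$, so it equals $\mathfrak C$. If $|u|<d$, each of these sets is contained in $[u]$ or disjoint from it. Writing $\mathcal A_u=\{a\in\mathcal A:K(a)\subseteq[u]\}$, we get
$$[u]=\bigcup_{a\in\mathcal A_u}K(a)\qquad(|u|<d).\tag{4.3}$$

The first lemma says that, apart from countably many fibers, the preimage of any cylinder is cut out by boundedly many cylinders.

**Lemma 4.1.** *For every word $w$ and every $a\in\mathcal A_{\bar w}$, the element $\rho(e_w)$ is rigid on $a$. Put $a_w=\rho(e_w)\cdot a$. Then:*

1. *the triple $(\bar w,a,a_w)$ determines $w$;*
2. *if $y\in Y$ and $\pi(y)\notin GQ$, then $\pi(y)\in[w]$ if and only if $y\in\bigcup_{a\in\mathcal A_{\bar w}}[a_w]$.*

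*Proof.* Write $\sigma(a)=\bar wz$. Each word $w_iz$ has length at least $|\bar wz|\ge D$. By (4.2), (4.1) and induction on $i$, the element $\rho(s_i\cdots s_1)$ is rigid on $a$ and takes it to a live word with $\sigma$-value $w_iz$. Thus $\sigma(a_w)=wz$. Since $\bar w$ and $a$ determine $z$, this proves (1). It also gives $K(a_w)\subseteq[w]$, which is the "if" part of (2).

Conversely, suppose $\pi(y)\in[w]\setminus GQ$, and put $y'=\rho(e_w)^{-1}y$. Then $\pi(y')\in[\bar w]\setminus Q$. So the prefix $a$ of $y'$ of length $R$ is live and belongs to $\mathcal A_{\bar w}$. Hence $y\in[a_w]$. ∎

The second lemma transfers rigidity from $\rho(h)$ back to $h$.

**Lemma 4.2.** *There is $M\ge d$ with the following property. Let $|u|<d$ and $h\in G$, and suppose $\rho(h)$ is rigid on every $a\in\mathcal A_u$. Then $h$ is rigid on every word of length $M$ extending $u$.*

*Proof.* We first choose the constants. For each pair $(a,b)\in\mathcal A\times\mathcal B$, fix an element $\gamma_{a,b}\in G$ with $\rho(\gamma_{a,b})\cdot a=b$, if one exists. Choose $M_0\ge d$ so that each of these finitely many elements is rigid on all words of length $M_0$ and takes them to words of length at least $D$.

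Let $L(a)$ be the closure of the interior of $K(a)$. The sets $L(a)\cap[z]$, with $a\in\mathcal A$ and $|z|=M_0$, form a finite family of compact sets. Choose $M\ge M_0$ so that no cylinder $[v]$ with $|v|=M$ meets two disjoint members of this family.

Now let $u$ and $h$ be as in the statement.

*Step 1. For each $a\in\mathcal A_u$, some $h_a\in G$ agrees with $h$ on $K(a)$ and is rigid on every word $z$ of length $M_0$ with $[z]\cap K(a)\neq\emptyset$.*

The word $b_0=\rho(h)\cdot a$ is live, since $K(b_0)=hK(a)$. As long as $|\sigma(b_i)|\ge D$, choose $s\in S$ that shortens $\sigma(b_i)$, and put $b_{i+1}=\rho(s)\cdot b_i$. This is defined by (4.2), and $\sigma(b_{i+1})=s\cdot\sigma(b_i)$ by (4.1). The process ends with a word $b\in\mathcal B$ and an element $e\in G$ such that
$$\rho(e)\cdot b_0=b,\qquad e\cdot\sigma(b_0)=\sigma(b).$$
Since $\rho(eh)\cdot a=b$, the element $\gamma=\gamma_{a,b}$ exists, and $\rho(eh)=\rho(\gamma)$ on $[a]$. Applying $\pi$ gives $eh=\gamma$ on $K(a)$. Put $h_a=e^{-1}\gamma$.

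Suppose $|z|=M_0$ and $[z]$ meets $K(a)$. Then $[\gamma\cdot z]$ meets $K(b)\subseteq[\sigma(b)]$, and $|\gamma\cdot z|\ge D>|\sigma(b)|$. So $\gamma\cdot z$ extends $\sigma(b)$, on which $e^{-1}$ is rigid. Hence $h_a$ is rigid on $z$.

*Step 2. The elements $h_a$ fit together.*

A finite union of closed nowhere dense sets is nowhere dense. Therefore (4.3) implies that the sets $L(a)$, $a\in\mathcal A_u$, cover $[u]$. Since $h=h_a$ on the interior of $K(a)$, (R) shows that $h=h_a$ near every point of $L(a)$.

Let $v$ be a word of length $M$ extending $u$, and let $z$ be its prefix of length $M_0$. Suppose $L(a)$ and $L(a')$ both meet $[v]$, where $a,a'\in\mathcal A_u$. By the choice of $M$, they have a common point in $[z]$. Near that point $h_a=h=h_{a'}$. Both $h_a$ and $h_{a'}$ are rigid on $z$, so they agree on $[z]$ by (R). Consequently $h$ agrees on all of $[v]$ with a single $h_a$ that is rigid on $z$. Thus $h$ is rigid on $v$. ∎

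*Proof of Theorem B(1).* Fix $g\in G$. Call a word $w$ *bad* if $\rho(g)$ is not rigid on $a_w$ for some $a\in\mathcal A_{\bar w}$. By Lemma 4.1(1), there are at most $2^d|\mathcal A|\,N(\rho(g))$ bad words.

If $w$ is not bad, Lemma 4.2 applies to $u=\bar w$ and $h=ge_w$. For every word $t$ of length $M$, the element $ge_w$ is then rigid on $\bar wt$, so $g$ is rigid on $wt$.

Thus every word on which $g$ is not rigid either has length less than $M$, or has the form $wt$ with $w$ bad and $|t|=M$. Therefore
$$N(g)\le 2^M+2^{M+d}\,|\mathcal A|\,N(\rho(g)).\qquad∎$$

## 5. The word-length inequality

### Labelled trees

Let $\Lambda$ be a nonempty finite set. A *$\Lambda$-tree* is a finite rooted binary tree whose leaves are labelled bijectively by $\Lambda$. Vertices are identified with words, and $\mathsf s_\lambda$ is the leaf of $\mathsf s$ labelled $\lambda$. A *branch* is the labelled tree formed by a vertex and all its descendants. We write $\mathsf s_0\wedge\mathsf s_1$ for the tree with left branch $\mathsf s_0$ and right branch $\mathsf s_1$ at the root.

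For $\Lambda$-trees $\mathsf s,\mathsf t$, let $\langle\mathsf s,\mathsf t\rangle\in V$ be the element taking each $\mathsf s_\lambda$ rigidly to $\mathsf t_\lambda$. The function
$$\delta(\mathsf s,\mathsf t)=|\langle\mathsf s,\mathsf t\rangle|_V$$
is symmetric and satisfies the triangle inequality.

Call $\mathsf s$ and $\mathsf t$ *$m$-close* if $\Lambda$ can be partitioned into at most $m$ sets, each of which is the label set of a tree that occurs as a branch of both $\mathsf s$ and $\mathsf t$. Cancelling these branches shows that $N(\langle\mathsf s,\mathsf t\rangle)<m$. So $\delta(\mathsf s,\mathsf t)$ is then bounded in terms of $m$.

An injection $y:\Lambda\to\mathfrak C$ determines a $\Lambda$-tree $\tau(y)$, its usual compressed prefix tree. If $|\Lambda|=1$, it is a single leaf. Otherwise let $w$ be the longest common prefix of $y(\Lambda)$, and put
$$\tau(y)=\tau\big(y|_{y^{-1}[w0]}\big)\wedge\tau\big(y|_{y^{-1}[w1]}\big).$$
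Induction on $|\Lambda|$ gives two properties.

* **(T1)** If $B=y^{-1}[b]$ is nonempty, then $\tau(y|_B)$ is a branch of $\tau(y)$.
* **(T2)** If $y(\Lambda)\subseteq[b]$ and $v\in V$ is rigid on $b$, then $\tau(v\circ y)=\tau(y)$.

**Lemma 5.1.** *There is $m_0$ such that, for every injection $y:\Lambda\to\mathfrak C$ and every $v\in V$, the trees $\tau(y)$ and $\tau(v\circ y)$ are joined by a sequence of $|v|_V$ steps between $m_0$-close trees. In particular, $\delta(\tau(y),\tau(v\circ y))\preceq|v|_V$, uniformly in $\Lambda$ and $y$.*

*Proof.* Let $m_0$ bound the number of leaves in the reduced diagrams of the generators of $V$. It suffices to treat a generator or its inverse $v$. The nonempty sets $B=y^{-1}[b]$, with $b$ a source leaf of $v$, partition $\Lambda$. By (T1) and (T2), each $\tau(y|_B)$ is a branch of both $\tau(y)$ and $\tau(v\circ y)$. ∎

For $v_0,v_1\in V$, define $v_0\oplus v_1\in V$ by $ix\mapsto i\,v_i(x)$ for $i=0,1$. Write $v_i=\langle\mathsf s,\mathsf t\rangle$, and apply Lemma 5.1 to $v_0\oplus v_1$ and $y(\lambda)=i\,\mathsf s_\lambda000\cdots$. The two compressed trees are $\mathsf s$ and $\mathsf t$, so
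$$|v_i|_V\preceq|v_0\oplus v_1|_V\qquad(i=0,1).\tag{5.1}$$

**Lemma 5.2.** *For every $A\geq 1$ there is $C_A$ with the following property. Let $\mathsf s$ be a $\Lambda$-tree and $y:\Lambda\to\mathfrak C$ an injection. Suppose that the label set of every branch of $\mathsf s$ is the preimage under $y$ of a union of at most $A$ cylinders. Then $\delta(\mathsf s,\tau(y))\le C_A|\Lambda|$.*

*Proof.* Put $\|v\|=|v\oplus1|_V$. This is subadditive under products. Choose $\alpha_0,\alpha_1\in V$ with $\alpha_i\cdot0=0i$. Then
$$(v_0\oplus v_1)\oplus1=\alpha_0(v_0\oplus1)\alpha_0^{-1}\,\alpha_1(v_1\oplus1)\alpha_1^{-1}.$$
Hence $\|v_0\oplus v_1\|\le\|v_0\|+\|v_1\|+c$ for a constant $c$. Let $c'=\max\{\|v\|:N(v)<2A\}$. By (5.1), it suffices to prove
$$\|\langle\mathsf s,\tau(y)\rangle\|\le(c+c')(|\Lambda|-1).$$

We use induction on $|\Lambda|$, the case $|\Lambda|=1$ being trivial. Write $\mathsf s=\mathsf s_0\wedge\mathsf s_1$, with label sets $\Lambda_0,\Lambda_1$. Put $y_i=y|_{\Lambda_i}$ and $\mathsf t=\tau(y_0)\wedge\tau(y_1)$. Each pair $(\mathsf s_i,y_i)$ satisfies the hypothesis, and
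$$\langle\mathsf s,\mathsf t\rangle=\langle\mathsf s_0,\tau(y_0)\rangle\oplus\langle\mathsf s_1,\tau(y_1)\rangle.$$
So $\|\langle\mathsf s,\mathsf t\rangle\|\le(c+c')(|\Lambda|-2)+c$.

Any two cylinders are nested or disjoint. Hence each $\Lambda_i$ is a disjoint union of at most $A$ nonempty sets of the form $B=y^{-1}[b]=y_i^{-1}[b]$. By (T1), $\tau(y|_B)$ is a branch of both $\tau(y)$ and $\tau(y_i)$. Thus $\mathsf t$ and $\tau(y)$ are $2A$-close, and $\|\langle\mathsf t,\tau(y)\rangle\|\le c'$. Adding the two bounds completes the induction. ∎

*Proof of Theorem B(2).* Write $g=\langle\mathsf s,\mathsf t\rangle$ with $|\Lambda|=N(g)+1$. The set $GQ$ is countable and $\pi$ is onto. So for each $\lambda$ we can choose $y(\lambda)\in Y$ with
$$\pi(y(\lambda))\in[\mathsf s_\lambda]\setminus GQ.$$
The map $y$ is injective. The branch of $\mathsf s$ at a vertex $w$ has label set $\{\lambda:\pi(y(\lambda))\in[w]\}$. By Lemma 4.1(2), this is the preimage under $y$ of a union of at most $|\mathcal A|$ cylinders. Lemma 5.2 gives
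$$\delta(\mathsf s,\tau(y))\preceq N(g).$$

Put $y'=\rho(g)\circ y$. By equivariance, $\pi(y'(\lambda))\in[\mathsf t_\lambda]\setminus GQ$. The same argument gives $\delta(\mathsf t,\tau(y'))\preceq N(g)$. Lemma 5.1 gives $\delta(\tau(y),\tau(y'))\preceq|\rho(g)|_V$. Hence
$$|g|_V=\delta(\mathsf s,\mathsf t)\preceq N(g)+|\rho(g)|_V.$$
Finally, $N(g)\preceq N(\rho(g))\preceq|\rho(g)|_V$ by part (1). ∎

## 6. Higman–Thompson groups

For $n\ge2$ and $r\ge1$, an element of $V_{n,r}$ is given by two finite $n$-ary forests with $r$ roots and a bijection between their leaves. It lies in $F_{n,r}$ if the bijection preserves the order, and in $T_{n,r}$ if it preserves the cyclic order. The case $(n,r)=(2,1)$ gives $F$, $T$ and $V$. Splitting a root shows that, up to isomorphism, these groups depend on $r$ only modulo $n-1$. So we assume $1\le r\le n-1$.

We quote two results.

* All these groups are finitely generated, and $F_{n,r}\cong F_{n,1}$ (Brown [Bro, §4]).
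* Word length in $F_{n,1}$ is $\asymp$ the number of $n$-ary carets in the reduced diagram [BCS].

### The standard copies in $V$

Let $X_k=\{0,10,\dots,1^{k-2}0,1^{k-1}\}$, where $X_1$ consists of the empty word. Call the words in $X_rX_n^*$ *nodes*. They form an infinite $n$-ary forest with root set $X_r$, in which the children of $w$ are the words $wx$, $x\in X_n$.

This identifies finite $n$-ary forests on $r$ roots with finite binary trees all of whose leaves are nodes. It therefore identifies $V_{n,r}$ with a subgroup of $V$. The symbol $N$ still counts binary carets.

**Lemma 6.1.** *The group $F_{n,r}$ satisfies (E) and (L). Hence so do $T_{n,r}$ and $V_{n,r}$.*

*Proof.* For each node $w$, choose a forest having $w$ as a leaf, with $i$ leaves to its left and $j$ to its right. The *type* of $w$ records $i$ and $j$ modulo $n-1$, and which of them are zero. If two nodes have the same type, we can split other leaves until the two pairs $(i,j)$ are equal. Then an element of $F_{n,r}$ takes one node rigidly to the other. There are finitely many types, so every sufficiently long node can be taken rigidly to a shorter one. This proves (E).

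For (L), take a forest with leaf $w$ and split $w$. Form a source forest by also splitting the last child of $w$, and a target forest by splitting the first child instead. The resulting $f\in F_{n,r}$ is supported in $[w]$. It takes each source leaf below $w$ to a different word, so it has only finitely many fixed points in $[w]$. Since $f$ preserves order, its positive powers have the same fixed points. Thus $[w]\subseteq W(f)$. Cylinders of nodes form a basis of the topology, so (L) follows. ∎

**Lemma 6.2.** *Every $g\in V_{n,r}$ has a forest diagram with at most $N(g)$ $n$-ary carets in each forest.*

*Proof.* The words that are not nodes are the words $1^j$ with $0\le j<r-1$, and the words $w1^j$ with $w$ a node and $0<j<n-1$. Since $r\le n-1$, this set is closed under appending $1^{n-1}$.

Suppose $g$ is rigid on a node $w$. For large $m$, the word $g\cdot(w1^{m(n-1)})=(g\cdot w)1^{m(n-1)}$ is a node. Hence $g\cdot w$ is a node. We therefore obtain the source forest of a diagram for $g$ by splitting exactly those nodes on which $g$ is not rigid. ∎

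**Proposition 6.3.** *If $G=F_{n,r}$ or $T_{n,r}$, then $|g|_G\preceq N(g)$. If $G=V_{n,r}$, then $|g|_G\preceq|g|_V$.*

*Proof.* **The group $F_{n,r}$.** For $r=1$, combine [BCS] with Lemma 6.2. In general, take an isomorphism $\varphi:F_{n,1}\to F_{n,r}\le V$. Theorem B(1) gives
$$|\varphi(g)|_{F_{n,r}}\asymp|g|_{F_{n,1}}\preceq N(g)\preceq N(\varphi(g)).$$
This has the following consequence.

$(*)$ If $g,g'\in V_{n,r}$ have forest diagrams with $k$ leaves and the same leaf permutation, then $g=fg'f'$ for elements $f,f'\in F_{n,r}$ of word length $\preceq k$.

**The group $T_{n,r}$.** Let $g\in T_{n,r}\setminus F_{n,r}$, and take the diagram given by Lemma 6.2. It has a *shape* $(i,j)$ with $i,j\ge1$: the first $i$ source leaves go to the last $i$ target leaves, and the other $j$ go to the first $j$.

Let $i_0,j_0\in\{1,\dots,n-1\}$ be congruent to $i,j$ modulo $n-1$. Then $i_0+j_0$ is positive and congruent to $r$, so it is the number of leaves of a forest. For each of the finitely many such pairs, fix an element of $T_{n,r}$ with a diagram of shape $(i_0,j_0)$. Splitting leaves gives that element a diagram of shape $(i,j)$. By $(*)$, $|g|_{T_{n,r}}\preceq i+j\preceq N(g)$.

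**The group $V_{n,r}$.** To each binary $\Lambda$-tree $\mathsf s$ we assign a nonempty ordered list $\Phi(\mathsf s)$ of at most $n-1$ labelled $n$-ary trees. A leaf is assigned itself. To form $\Phi(\mathsf s_0\wedge\mathsf s_1)$, concatenate $\Phi(\mathsf s_0)$ and $\Phi(\mathsf s_1)$; if the result has at least $n$ trees, join the first $n$ under a new root.

The labels occur in the same order in $\Phi(\mathsf s)$ as in $\mathsf s$. The number of trees in $\Phi(\mathsf s)$ is congruent to $|\Lambda|$ modulo $n-1$, so it equals $r$ when $|\Lambda|\equiv r$. If $\mathsf s'$ is a branch of $\mathsf s$, then every tree of $\Phi(\mathsf s')$ is a branch of a tree of $\Phi(\mathsf s)$.

Consequently, if $|\Lambda|\equiv r$ and two $\Lambda$-trees are $m_0$-close, then the element of $V_{n,r}$ defined by their images under $\Phi$ has a diagram with at most $m_0(n-1)$ leaves. Such elements have bounded length in $V_{n,r}$.

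Now let $g\in V_{n,r}$. Regard the diagram from Lemma 6.2 as a pair of binary $\Lambda$-trees, so that $g=\langle\mathsf s,\mathsf t\rangle$ with $|\Lambda|\equiv r$ and $|\Lambda|\preceq N(g)$. Lemma 5.1, applied to $y(\lambda)=\mathsf s_\lambda000\cdots$, joins $\mathsf s$ to $\mathsf t$ by $|g|_V$ steps between $m_0$-close trees. So the element $g'$ taking $\Phi(\mathsf s)$ to $\Phi(\mathsf t)$ satisfies $|g'|_{V_{n,r}}\preceq|g|_V$. Its diagram has the same leaf permutation as that of $g$. By $(*)$,
$$|g|_{V_{n,r}}\preceq|g|_V+N(g)\preceq|g|_V.\qquad∎$$

*Proof of Theorem A.* Identify $G$ with its standard copy in $V$. By Lemma 6.1, Theorem B applies. Proposition 6.3 and $N(g)\preceq|g|_V$ give $|g|_G\preceq|g|_V$ in all three cases. Hence
$$|g|_G\preceq|g|_V\preceq|\rho(g)|_V\preceq|g|_G,$$
where the last inequality holds for any homomorphism from a finitely generated group. For $G=F_{n,r}$ or $T_{n,r}$ we also have
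$$|g|_G\preceq N(g)\preceq N(\rho(g))\preceq|\rho(g)|_V\preceq|g|_G.\qquad∎$$

*Proof of Corollary C.* Let $\mathcal U$ be the class of finitely generated undistorted subgroups of $V$ satisfying (E) and (L). It contains the standard copies of the Higman–Thompson groups. By Theorem B(2), every embedding of a member of $\mathcal U$ in $V$ is quasi-isometric.

If $G_0,G_1\in\mathcal U$, then $\{g_0\oplus g_1:g_i\in G_i\}\cong G_0\times G_1$ satisfies (E) and (L), and it is undistorted by (5.1). So it lies in $\mathcal U$.

Let $G_1$ have finite index in $G\in\mathcal U$. Then $G_1$ is finitely generated and undistorted, and it satisfies (L) by taking powers. To check (E) at a point $p$, iterate (E) in $G$ to find elements $g$ that shorten long prefixes of $p$ by arbitrarily large amounts. Write $g=tg_1$, with $g_1\in G_1$ and $t$ in a fixed finite transversal. The elements $t$ change the lengths of long words by a bounded amount, so some $g_1$ shortens a prefix of $p$. Hence $G_1\in\mathcal U$.

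A subgroup $\Gamma\le H$ as in the statement therefore has a finite-index subgroup $\Gamma_1$ isomorphic to a member of $\mathcal U$. Regard $H$ as a subgroup of $V$. For $g\in\Gamma_1$ we get $|g|_{\Gamma_1}\preceq|g|_V\preceq|g|_H$. So $\Gamma_1$, and hence $\Gamma$, is undistorted in $H$. ∎
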